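# Commonness is undecidable for linear systems and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over every fixed finite field, no algorithm decides whether a system of linear equations is common. The same holds for Alon's property of being common after many free variables are added, and for commonness of $k$-uniform hypergraphs for every $k\ge3$. For hypergraphs, and over fields with at least four elements, the result extends to any number of colours and to the Sidorenko inequality above any fixed positive density. We also disprove the conjectured classification of Sidorenko systems over $\mathbb F_2$.

## 1. Introduction

Let $\Psi$ be a homogeneous linear system in $t$ variables over $\mathbb F_q$. For a real function $f$ on $G=\mathbb F_q^n$, let $T_\Psi(f)$ be the average of $f(x_1)\cdots f(x_t)$ over the solutions in $G^t$. For a $k$-uniform hypergraph $H$ with $t$ edges and a symmetric function $f$ on $\Omega^k$, with $\Omega$ finite, let $T_H(f)$ be the homomorphism density. In either setting, the object is

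- **$r$-common** if $\sum_iT(f_i)\ge r^{1-t}$ whenever $f_1,\dots,f_r\ge0$ sum to $1$, and **common** if it is $2$-common;
- **Sidorenko above $\alpha_0$** if $T(f)\ge(\mathbb Ef)^t$ whenever $0\le f\le1$ and $\mathbb Ef\ge\alpha_0$, and **Sidorenko** if this holds with $\alpha_0=0$;
- **unstable** if some $u$ with $\mathbb Eu=0$ satisfies $T(1+\varepsilon u)<1$ for all sufficiently small $\varepsilon\ne0$.

For hypergraphs, and for *irredundant* systems (those implying no equation $x_i=x_j$), random sampling shows that the first two notions agree with the usual asymptotic ones for colourings and sets. We write $\Psi^{(l)}$ for $\Psi$ with $l$ free variables added.

### Previous results

The problem of classifying common systems goes back to Saad and Wolf [SW] and Fox, Pham and Zhao [FPZ], who settled the case of one equation. Systems containing a four-term progression are uncommon [KLM1, V]. Over large prime fields, so are generic pairs of equations in an even number of variables [AL, DLZ], and Dong, Li and Zhao [DLZ] classified all but two systems of two equations in five variables. Families of common systems appear in [KLM2]. Answering a question of Alon, Altman [A] found a non-Sidorenko $\Psi$ with $\Psi^{(l)}$ common for all large $l$. He called systems with the latter property *Alon*. The general classification has remained open.

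Undecidability is known for *arbitrary polynomial inequalities* between densities in graphs [HN], weighted graphs [BRW] and abelian groups [L]. It is also known for hypergraph Turán densities (see [LL]). These results do not apply to commonness, where the form of the inequality is fixed and only one pattern can be chosen. We know of no earlier undecidability result for commonness.

### New results

A *zero* of an integer polynomial will mean a zero in positive integers. By the Davis–Putnam–Robinson–Matiyasevich theorem [M], from a Turing machine one can compute a polynomial that has a zero exactly when the machine halts.

**Theorem A.** *From an integer polynomial $F$ one can compute a translation-invariant system $\Psi$ with integer coefficients, irredundant over every finite field, with the following properties.*

1. *If $F$ has no zero, then $\Psi^{(l)}$ is common over every finite field, for every $l\ge0$.*
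2. *If $F$ has a zero, then over every finite field there is a $[0,1]$-valued $f$ of mean $1/2$ with $T_\Psi(f)<2^{-t}$ and $T_\Psi(1-f)<2^{-t}$. Thus every $\Psi^{(l)}$ is uncommon.*

**Theorem B.** *Fix a prime power $q\ge4$, or an integer $k\ge3$. From a Turing machine and a rational $\alpha_0\in(0,1)$ one can compute an irredundant system over $\mathbb F_q$, respectively a $k$-partite $k$-uniform hypergraph of maximum degree two, which is Sidorenko above $\alpha_0$ if the machine does not halt and unstable if it halts. Its size $t$ can be made as large as desired.*

**Corollary C.** *The following problems are undecidable.*

1. *For any fixed $q$: is a given system over $\mathbb F_q$ common? Is it Alon?*
2. *Is a given integer system common over $\mathbb F_p$ for all large primes $p$?*
3. *For any fixed $q\ge4$ or $k\ge3$, and fixed $r\ge2$ and $\alpha_0\in(0,1)$: is a given system or $k$-uniform hypergraph $r$-common? Is it Sidorenko above $\alpha_0$?*

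*Proof.* Only $r$-commonness needs comment. An unstable object fails it: use the colours $(1\pm\varepsilon u)/r$ and $r-2$ constant colours.

Suppose instead that the object is Sidorenko above $1/(2r)$ and that $t\ge2r^2$. If all colours have density at least $1/(2r)$, apply convexity. Otherwise some colour has density at least $(1+\frac1{2r})/r$, and it alone contributes at least $r^{1-t}$. ∎

Uncommonness always has a finite certificate. It follows that there is no computable bound on the dimension $n$ needed to witness it. It also follows that no sound, recursively enumerable method of proof establishes commonness for all common systems.

Frederickson and Yepremyan conjectured that every translation-invariant system over $\mathbb F_2$ is Sidorenko ([FY1, Conjecture 1.12], restated in [FY2]). Our analysis suggested a small counterexample.

**Proposition D.** *There is a translation-invariant irredundant system of three equations in seven variables over $\mathbb F_2$ that is not Sidorenko.*

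We do not settle the decidability of commonness for graphs, or of the Sidorenko property with no density restriction.

### Method

For $f$ of mean $\alpha>0$, put $R_X=T_X(f)/\alpha^{t}$, where $t$ is the size of the system or hypergraph $X$. Then $\log R_X$ is additive over disjoint unions. Each of our objects is a disjoint union of three kinds of component.

- *Main components* have a common size $t_0$. The sum of their top-degree terms in $f-\alpha$ encodes an undecidable inequality.
- *Guards* are larger, and absorb the error made in taking logarithms.
- *Regularisers* absorb the lower-degree terms, but contribute nothing, or almost nothing, on the counterexample.

The use of a disjoint additive quadruple to stabilise another system comes from [A]. The results for linear systems rest on Hilbert's tenth problem. Only the hypergraph result uses $\mathrm{MIP}^*=\mathrm{RE}$.

## 2. Two lemmas

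A *diagram* $\Gamma$ is a disjoint union of even cycles, with 2-cycles allowed, together with a bipartition $(X,Y)$ and an edge-colouring $c$ by $\{1,\dots,s\}$. For real square matrices $M_1,\dots,M_s$ of one size, set
$$\Gamma(M)=\sum_{(i_v)}\ \prod_{uv\in E(\Gamma),\ u\in X}M_{c(uv)}(i_u,i_v).$$
This is a product of traces. The first half of the next proof follows [HN, BRW] and uses an inequality of Bollobás.

**Lemma 1.** *From $F$ one can compute diagrams $\Gamma_1,\dots,\Gamma_J$, with repetitions allowed, such that $\sum_j\Gamma_j(M)\ge0$ for all $M$ if and only if $F$ has no zero. Each colour occurs on a positive even number of edges of $\Gamma_j$, independent of $j$.*

*Proof.* For every finite probability vector $(\lambda_i)$ and every integer $n\ge1$,
$$\sum_i\lambda_i\Big(\lambda_i-\frac1n\Big)\Big(\lambda_i-\frac1{n+1}\Big)\ge0.$$
Indeed, when two entries vary with fixed sum, the left side is affine in their product. So a minimiser of smallest support is uniform on its support, and for such vectors the inequality is clear.

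Put $x=\sum\lambda_i^2$ and $y=\sum\lambda_i^3$, and choose $n$ with $\frac1{n+1}\le x\le\frac1n$. The inequality says that $y-x^2\ge(\frac1n-x)(x-\frac1{n+1})$. The larger factor is at least $\frac1{2n(n+1)}\ge x^2/4$, so
$$\operatorname{dist}\big(x,\{1,\tfrac12,\tfrac13,\dots\}\big)\le4(y/x^2-1).\tag{1}$$

For each variable of $F$ take a nonzero matrix $M_i$, and put
$$p_{ik}=\operatorname{tr}\big((M_iM_i^{\mathsf T})^k\big),\qquad x_i=p_{i2}/p_{i1}^2,\qquad y_i=p_{i3}/p_{i1}^3.$$
Define the polynomial $P(x)=(\prod_ix_i)^{2\deg F}\big(F(1/x_1,1/x_2,\dots)^2-1\big)$, and let the integer $K$ bound its partial derivatives on the unit cube. Consider
$$P(x)+4K\sum_i(y_i/x_i^2-1).$$
If $F$ has no zero, this is nonnegative by (1), applied to the normalised spectra of the $M_iM_i^{\mathsf T}$. If $F(n_1,n_2,\dots)=0$, it is negative when each $M_i$ is an orthogonal projection of rank $n_i$.

Multiply by a high power of $\prod_ip_{i1}p_{i2}$. The result has the form $P_+-P_-$, where $P_\pm$ are polynomials in the $p_{ik}$ with nonnegative integer coefficients. All their monomials have the same positive even degree in each $M_i$. By continuity we may now allow $M_i=0$.

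Take two further matrices $A,B$, and put $a=\operatorname{tr}(AA^{\mathsf T}BB^{\mathsf T})$ and $b=\operatorname{tr}(AB^{\mathsf T}AB^{\mathsf T})$. Then
$$a^2P_++(b^2+2ab)P_-=a^2(P_+-P_-)+(a+b)^2P_-.$$
The left side is a sum of diagrams of the required kind. Always $P_-\ge0$. Moreover $a=-b=2$ when $A=I_2$ and $B$ is a quarter-turn, both padded with zeros. The lemma follows. ∎

All the $\Gamma_j$ have the same even number $d$ of edges, and $|X|=|Y|=d/2$. If $F$ has a zero, then for any given finite field we can pad and perturb a counterexample to obtain matrices indexed by a finite vector space $H$ with
$$\sum_j\Gamma_j(M)<0,\qquad M_c(0,0)\ne0\ \text{ for all }c.\tag{2}$$

**Lemma 2.** *Let $\Lambda\ge1$. Suppose that $1+a+b$ and $1+a'+b'$ lie in $[1/\Lambda,\Lambda]$, and that*
$$0\le a'\le\Lambda,\qquad a^2\le\Lambda a',\qquad b^2+b'^2\le\Lambda\Delta.$$
*Then*
$$\log(1+a+b)+4\Lambda^3\log(1+a'+b')\ge a+b+4\Lambda^3b'-10\Lambda^6\Delta.$$

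*Proof.* We use $\log(1+x)\ge x/(1+x)=x-x^2/(1+x)$. The first logarithm is at least $a+b-2\Lambda^2a'-2\Lambda^2\Delta$. Since $a'b'\le a'(1+b'^2)/2$, the second is at least
$$b'+\frac{a'-a'b'-b'^2}{1+a'+b'}\ge b'+\frac{a'}{2\Lambda}-2\Lambda^3\Delta.$$
Combine the two bounds. ∎

In each application, $\Lambda$ is a computable integer. We take $4\Lambda^3$ copies of the guard for each main component, and $N$ copies of each regulariser. In the lower bounds for $\log R$, all implied constants are computable and independent of $f$, its domain and $N$.

## 3. Theorem B for linear systems

Let $q\ge4$ be a power of the prime $p$. Take the diagrams of Lemma 1 for a polynomial $F$ encoding the machine.

### A rigid set

Choose $\lambda\in\mathbb F_q\setminus\{0,1,-1,-2\}$ and an odd $m\ge s+7$. Consider the directed cycle $1\to2\to\dots\to m\to1$ with the extra arc $1\to5$. In $\mathbb F_q^m$ put
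$$S^+=\{e_i\}\cup\{e_i+\lambda e_k:i\to k\},\qquad S=S^+\cup(-S^+),\qquad S_0=S\cup\{0\}.$$

**Lemma 3.** *The set $S_0$ contains no affine line. If all $z_i$, and all $z_i+\lambda z_k$ with $i\to k$, lie in $S_0$, then $(z_1,\dots,z_m)$ is $0$ or $\pm(e_1,\dots,e_m)$.*

*Proof.* The underlying graph is simple and triangle-free. So no two elements of $S^+$ are proportional, and the only dependent triples are $\{e_a,e_b,e_a+\lambda e_b\}$ with $a\to b$. In particular $S\cap\lambda S=\emptyset$, and a two-dimensional subspace contains at most three elements of $S^+$. The first fact excludes lines through $0$. The second excludes all other lines, as $q\ge4$.

If $z_i=0$ and $i\to k$, then $\lambda z_k\in S_0$, so $z_k=0$. We may therefore assume that all $z_i\ne0$. Call an arc $i\to k$ *flat* if $z_i=\pm z_k$. Since $1+\lambda\notin\{0,\pm1\}$, a flat arc has $z_i=-z_k\ne z_k$.

On any other arc, $z_i,z_k,z_i+\lambda z_k$ form one of the dependent triples, up to signs and order. Comparing coefficients up to sign gives $z_k=\pm e_b$. If $z_i$ is also a signed basis vector, then $(z_i,z_k)=\pm(e_a,e_b)$.

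As $m$ is odd, some arc of the $m$-cycle is not flat. Going round the cycle, we find that $z_i=\pm e_{\pi(i)}$ for every $i$, and that the sign changes exactly on flat arcs. So the number of flat arcs on the cycle is even, and the others trace a closed directed walk of odd length at most $m$. The only directed cycles have lengths $m$ and $m-3$, so this walk is the $m$-cycle. Hence $\pi$ is a rotation and all signs agree. Finally, $\pi$ must fix the extra arc, so it is the identity. ∎

### The construction

A spanning list $L_1,\dots,L_t$ of linear forms on a space $V$ defines the system $\sum_iL_i(v)y_i=0$ for all $v\in V$. Put $\phi=\hat f/\alpha$. Fourier inversion gives
$$R=\sum_{\xi\in V\otimes\hat G}\ \prod_i\phi(L_i(\xi)).\tag{3}$$
For $0\le f\le1$ we have $|\phi|\le\phi(0)=1$ and $\sum|\phi|^2\le1/\alpha$.

For each $\Gamma_j$, let $\mathcal L_j$ be the following list of forms in the $D=m+d$ variables $z_1,\dots,z_m,(x_v)$:

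- $z_i$ for each $i$, and $z_i+\lambda z_k$ for each arc $i\to k$;
- $z_{s+1}+\mu x_u$ for $u\in X$, and $z_{s+2}+\mu x_v$ for $v\in Y$, for all $\mu\in\mathbb F_q^\times$;
- an *edge form* $z_{c(uv)}+x_u+x_v$ for each edge $uv$.

Its length $\ell$ is independent of $j$. It contains a basis, so for $\alpha\ge\alpha_0$,
$$\sum_\xi\prod_{L\in\mathcal L_j}|\phi(L(\xi))|^2\le\alpha_0^{-D}.\tag{4}$$

Let $\nu=p$ if $p$ is odd, and $\nu=1$ if $p=2$. Put $\eta=1/(2\nu^2d^2)$. Choose $K$ with $2K-2>\nu$ and $(1-\eta)^{2K-2}\alpha_0^{-D}\le1/2$. The components are defined by the following lists.

- **Main components** $\Psi_{j,\sigma}$, for $\sigma\in\{\pm\}^d$: take $K$ copies of both $L$ and $-L$ for each $L\in\mathcal L_j$, and $\nu$ further copies of $\sigma_LL$ for each edge form $L$. The size $t_0=2K\ell+\nu d$ is even.
- **The guard** $\Psi_j'$ of $\Psi_{j,\sigma}$: take $2K-1$ copies of both $L$ and $-L$ for each $L\in\mathcal L_j$. Its size exceeds $t_0$.
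- **Regularisers** $\Psi_{j,L}$, for $L\in\mathcal L_j$: take two copies of both $L'$ and $-L'$, restricted to $\ker L$, for each $L'\in\mathcal L_j$.

Every nonzero implied equation has at least four terms, so these systems are irredundant.

### If $F$ has no zero

Let $0\le f\le1$ and $\alpha\ge\alpha_0$. We first show that $R_{\Psi_{j,\sigma}}\ge1/2$.

The $\nu d$ unpaired forms sum to zero. For $p=2$, this holds because all degrees and colour counts in $\Gamma_j$ are even. Consider a term of (3) whose factors all have modulus at least $1-\eta$. Write its unpaired factors as $\mathbb E\chi_i(y)$, where $y$ has density $f/\alpha$ and the characters satisfy $\prod\chi_i=1$. Their phases $\theta_i$ satisfy $\mathbb E|\chi_i(y)-\theta_i|^2\le2\eta$. Hence $|1-\prod\theta_i|\le\nu d\sqrt{2\eta}=1$, and the term has nonnegative real part. The term $\xi=0$ equals $1$. By (4), the terms with a smaller factor have total modulus at most $1/2$. This proves the bound.

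Write $R_{\Psi_{j,\sigma}}=1+a_{j,\sigma}+b_{j,\sigma}$, where $a_{j,\sigma}$ collects the terms with every $L(\xi)\ne0$. It is real, by the symmetry $\xi\mapsto-\xi$. Put
$$a_j'=R_{\Psi'_j}-1,\qquad\Delta=\sum_{j,L}(R_{\Psi_{j,L}}-1).$$
Termwise comparison gives $|b_{j,\sigma}|\le\Delta=O(1)$. Cauchy–Schwarz and (4) give $a_{j,\sigma}^2\le\alpha_0^{-D}a_j'$. So Lemma 2 applies with $b'=0$.

Let $h=\phi-1_{\{0\}}$ and $w=2|h|^{2K}\operatorname{Re}(h^\nu)$. For $z\in\hat G^m$ define the real matrices
$$M_c^z(x,y)=w(z_c+x+y)\prod_{\mu\ne0}|h(z_{s+1}+\mu x)\,h(z_{s+2}+\mu y)|^K.$$
Every vertex of a diagram has degree two, so
$$\sum_{j,\sigma}a_{j,\sigma}=\sum_z\prod_i|h(z_i)|^{2K}\prod_{i\to k}|h(z_i+\lambda z_k)|^{2K}\sum_j\Gamma_j(M^z)\ge0.$$
Each regulariser has $1\le R\le\alpha_0^{-D}$, and hence $\log R\ge\alpha_0^D(R-1)$. For the whole system $\Psi$ we obtain
$$\log R_\Psi\ge(N\alpha_0^D-O(1))\Delta.$$
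This is nonnegative for all $N$ above a computable bound.

### If $F$ has a zero

Take $M$ as in (2), and let $\hat G=\mathbb F_q^m\times H\times H$. Define a real even function $h$ supported on $S\times H\times H$ by
$$h(e_c,x,y)=M_c(x,y)^{1/(2K+\nu)}\quad(c\le s),$$
$$h(e_{s+1},x,y)=1_{y=0},\qquad h(e_{s+2},x,y)=1_{x=0},$$
and $h(v,x,y)=1_{x=y=0}$ for all other $v\in S^+$. The real root exists because $2K+\nu$ is odd. Let $\hat u=h$ and $f=1+\varepsilon u$.

Suppose that $\phi(L(\xi))\ne0$ for all $L\in\mathcal L_j$, and project $\xi$ to $\mathbb F_q^m$. By Lemma 3, every $x_v$ projects to $0$, and $z$ projects to $0$ or $\pm(e_i)_i$. In the first case every $L(\xi)$ is zero, so $\xi=0$. In the second case no $L(\xi)$ is zero. Thus all $b_{j,\sigma}$ vanish, the regularisers have $R=1$, and $a_j'=O(|\varepsilon|^{t_0+1})$.

In the second case, the form $z_m$ and the arc forms force $z=\pm((e_i,0,0))_i$. Then $x_u\in0\times H\times0$ for $u\in X$, and $x_v\in0\times0\times H$ for $v\in Y$. Therefore $a_{j,\sigma}=\kappa\varepsilon^{t_0}\Gamma_j(M)$, with $\kappa>0$ independent of $j$ and $\sigma$. Hence
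$$T_\Psi(1+\varepsilon u)=1+2^d\kappa\,\varepsilon^{t_0}\sum_j\Gamma_j(M)+O(|\varepsilon|^{t_0+1}),$$
and $\Psi$ is unstable. ∎

## 4. Proof of Theorem A

Lemma 3 needs a scalar other than $0,\pm1$, so it is unavailable over $\mathbb F_2$ and $\mathbb F_3$. We instead suppress lower-degree terms with quadratic phases, as in [KLM1, V], which build on a construction of Gowers. The systems suited to this are self-dual codes containing the all-ones vector. Such codes also occur in the invariant theory of the Clifford group [GNW].

An integer system depends only on the additive group, and functions on $\mathbb F_p^n$ lift to higher dimensions. So it suffices to treat prime fields. All constants used to construct $\Psi$ will be independent of $p$.

### 4.1. Special codes

We identify a system with its solution space, a *code* $C\le\mathbb F_p^E$, and write $C(G)=C\otimes G$. Call $C$ *connected* if the only diagonal $0/1$ matrices preserving it are $0$ and $I$. Then every diagonal matrix preserving $C$ is scalar, and $C^\perp$ is also connected.

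Call $C$ *special* if $|E|\ge3$, $C$ is connected, $C$ contains the all-ones vector, and $C^\perp=\omega C$ for a diagonal matrix $\omega$ with entries $\pm1$. The last condition says that $C$, and hence also $C^\perp$, is self-dual for the form $\sum\omega_ex_ex_e'$. In particular, $|E|$ is even.

For $B\subseteq E$, let $D_B$ be the space of words of $C^\perp$ supported in $B$, and put $\gamma(B)=|B|-2\dim D_B$. The function $\gamma$ is submodular. For special $C$,
$$\gamma(B)\ge1\qquad(\emptyset\ne B\subsetneq E).\tag{5}$$
Indeed, $D_B$ is totally isotropic in $\mathbb F_p^B$, so $\gamma(B)\ge0$. If equality held, the restriction to $B$ of any word of $C^\perp$, being orthogonal to $D_B$, would lie in $D_B$. This contradicts connectedness.

By (5), nonzero words of $C$ and $C^\perp$ have weight at least three. In particular $C$ is irredundant.

**Lemma 4.** *Let $C$ be special, let $|u|\le1$ and $\mathbb Eu=0$, and put $\Delta=\sum|\hat u|^4$. For $\emptyset\ne B\subsetneq E$, let $T_B(u)=\mathbb E_{x\in C(G)}\prod_{e\in B}u(x_e)$. Then $|T_B(u)|\le\Delta^{1/2}$. If $|B|$ is even, then $|T_B(u)|\le\Delta$.*

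*Proof.* Suppose that $Z\subseteq B$ satisfies $|Z\cap X|\le2\gamma(X)$ for all $X\subseteq B$. We claim that $|T_B(u)|\le\Delta^{|Z|/4}$.

Put $c_e=1$ on $Z$ and $c_e=2$ on $B\setminus Z$. Form the matroid of coordinate functionals on $D_B$, with $e$ repeated $c_e$ times. Deleting all copies of the elements of $X$ lowers the rank by $\dim D_X$, and
$$\sum_{e\in X}c_e=2|X|-|Z\cap X|\ge4\dim D_X.$$
Edmonds' theorem [E] states that a matroid has $k$ disjoint bases if every set whose deletion lowers the rank by $i$ has at least $ki$ elements. So there are four disjoint bases $B_1,\dots,B_4$.

Now $T_B(u)=\sum_{\xi\in D_B(\hat G)}\prod_{e\in B}\hat u(\xi_e)$. Each summand has modulus at most $\prod_i\prod_{e\in B_i}|\hat u(\xi_e)|^{1/c_e}$, times a factor $\|\hat u\|_\infty\le\Delta^{1/4}$ for each element of $Z$ in no basis. Each basis parametrises $D_B(\hat G)$. So Hölder's inequality bounds the sum of these products by
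$$\prod_{i=1}^4\prod_{e\in B_i}\Big(\sum|\hat u|^{4/c_e}\Big)^{1/4}.$$
Since $\sum|\hat u|^2\le1$, the claim follows.

If $|B|=1$, then $T_B(u)=0$. Otherwise (5) allows any $Z$ of size two, which gives the first bound.

Now let $|B|$ be even. Call $X\subseteq B$ *tight* if $\gamma(X)=1$. Singletons are tight. By submodularity and (5), intersecting tight sets have a tight union. So the maximal tight sets partition $B$. They have odd sizes, so their number is even.

The claim applies to any four-element $Z$ meeting each part at most twice. Such a $Z$ exists unless there are just two parts, $X$ and $\{e\}$. In that case $\dim D_B\le(|B|-2)/2=\dim D_X$. Every word of $D_B$ then vanishes at $e$, so $T_B(u)=0$. ∎

### 4.2. Two operations

**Doubling.** Let $A\le\mathbb F_p^I$ be connected, with $|I|\ge2$. Define a code with one *block* of four coordinates for each $i\in I$:
$$A^\square=\{(y_i,\ y_i+h_i,\ y_i+k_i,\ y_i+h_i+k_i)_{i\in I}:\ y\in\mathbb F_p^I,\ h\in A,\ k\in A^\perp\}.$$
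It has dimension $2|I|$ and contains the all-ones vector. With signs $(+,-,-,+)$ on each block, the bilinear form equals $h\cdot k'+k\cdot h'=0$. So $A^\square$ is self-dual.

Neither $A$ nor $A^\perp$ has a word of weight one. So the words supported on a single block are exactly the vectors constant on that block. A diagonal matrix preserving $A^\square$ is therefore constant on blocks. It then preserves $A$, so it is scalar. Thus $A^\square$ is special.

For functions $\Phi_i$ on $G^2$, with Fourier transforms taken in the second variable,
$$\mathbb E_{h\in A(G),\,k\in A^\perp(G)}\prod_i\Phi_i(h_i,k_i)=\mathbb E_{h\in A(G)}\sum_{\xi\in A(\hat G)}\prod_i\hat\Phi_i(h_i,\xi_i).\tag{6}$$

**Grafting.** Let $C,C'$ be special, each with a chosen *root* coordinate. Their graft, a matroid 2-sum, is
$$C\circ C'=\{(x,y):(x,v)\in C\text{ and }(y,v)\in C'\text{ for some root value }v\}.$$
Each of $x,y$ determines $v$. Choosing opposite signs at the two roots and counting dimensions shows that the graft is self-dual. It contains the all-ones vector.

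Suppose a diagonal $0/1$ matrix $P$ preserves the graft. Then $P$ preserves both the space of possible $x$ and its subspace $\{x:(x,0)\in C\}$. It acts on the one-dimensional quotient, parametrised by $v$, as a scalar $\theta\in\{0,1\}$. Connectedness of $C$ and $C'$ now forces $P=\theta I$. So the graft is special.

Let $\mathcal D_{C'}u(v)$ be the average of $\prod_eu(y_e)$ over $(y,v)\in C'(G)$ with $v$ fixed. Then $T_{C\circ C'}(u)$ is the average over $C(G)$ with $\mathcal D_{C'}u$ placed at the root and $u$ elsewhere.

**Lemma 5.** *Suppose $C$ is obtained from doubles by repeated grafting. For rational $\beta>0$ one can compute $c(\beta)>0$, independent of $p$, such that $T_C(f)\ge c(\beta)$ whenever $0\le f\le1$ and $\mathbb Ef\ge\beta$.*

*Proof.* For a double, apply (6) to $\Phi(h,k)=\mathbb E_yf(y)f(y+h)f(y+k)f(y+h+k)$. Here $\hat\Phi\ge0$, so we may keep only $\xi=0$. The function $\hat\Phi(h,0)=(\mathbb E_yf(y)f(y+h))^2$ has nonnegative Fourier coefficients and mean at least $\beta^4$. Hence $T_{A^\square}(f)\ge\beta^{4|I|}$.

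Suppose the function $c$ works for $C$ and $C'$, and put $\eta=c(\beta/2)$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $\{\mathcal D_{C'}f<\eta\}$. Then $T_{C'}(f_1)<\eta$, so $\mathbb Ef_1<\beta/2$ and $\mathbb Ef_2\ge\beta/2$. Since $\mathcal D_{C'}f\ge\eta f_2$, we get $T_{C\circ C'}(f)\ge\eta T_C(f_2)\ge\eta^2$. ∎

For $m\ge3$, the *marker* $\mathcal M_m$ is the double of the repetition code of length $m$. It consists of $2m$ pairs $(y_i,y_i+h)$ with $\sum_i(-1)^iy_i=0$. Its root is $y_1$. We call $y_1+h$ the *partner*, and the other $2m-1$ pairs the *body*.

Marker words with $h\ne0$ have weight at least $6$. Nonzero words with $h=0$ have even weight at least $4$.

### 4.3. Encoding the diagrams

**Proposition 6.** *From $F$ one can compute a list of special codes $C_i$ of a common length $t_0$, built from doubles by grafting, with the following property. For every $p$, the inequality $\sum_iT_{C_i}(u)\ge0$ holds for all $n$ and all real $u$ on $\mathbb F_p^n$ if and only if $F$ has no zero.*

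*Proof.* For each $\Gamma_j$, take variables $z_0,\dots,z_s,(x_v)$. Let $A_j$ be the code parametrised by these variables, with the following labelled coordinates:

- two copies of each $z_c$, labelled $c$;
- two copies of each $x_v$, labelled $s+1$ if $v\in X$ and $s+2$ if $v\in Y$;
- the form $z_0+z_{c(uv)}+x_u+x_v$ for each edge $uv$, labelled $*$.

The two copies of a variable form a minimal dependent set, as does an edge form together with its four variables. Every variable occurs with $z_0$ in an edge form. Hence $A_j$ is connected.

In $A_j^\square$, label the block of a coordinate with label $a$ either $(0,a,s+3,s+3)$ or $(s+3,s+3,0,a)$. Then graft $\mathcal M_{a+3}$ onto every coordinate with a label $a\ne*$. The list $(C_i)$ consists of the results, for all $j$ and all such choices. These codes have the same length and use the same multiset of markers.

**Suppose $F$ has no zero.** Put $g_*=u$ and $g_a=\mathcal D_{\mathcal M_{a+3}}u$. The two labellings of a block contribute $\Phi_a(h,k)$ and $\Phi_a(h,-k)$, where
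$$\Phi_a(h,k)=\mathbb E_y\,g_0(y)\,g_a(y+h)\,g_{s+3}(y+k)\,g_{s+3}(y+h+k).$$
The transform of their sum is the real function $W_a=2\operatorname{Re}\hat\Phi_a$ on $V=G\times\hat G$. For $z\in V^{s+1}$ and $x,y\in V$, put
$$M_c^z(x,y)=W_{s+1}(x)W_{s+2}(y)W_*(z_0+z_c+x+y).$$
By (6),
$$\sum_iT_{C_i}(u)=|G|^{-(s+1+d)}\sum_z\prod_{c=0}^sW_c(z_c)^2\sum_j\Gamma_j(M^z)\ge0.$$

**Suppose $F$ has a zero.** We first obtain a negative value using different functions on different coordinates.

Take $M$ as in (2). In $G_0=\mathbb F_p^s\times H\times H$, define the cosets
$$U_0=\{0\},\qquad U_c=\{(e_c,0,0)\}\quad(1\le c\le s),$$
$$U_{s+1}=0\times H\times0,\qquad U_{s+2}=0\times0\times H,\qquad U_{s+3}=G_0.$$
Let $g(e_c,x,y)=M_c(x,y)$, let $g(0)$ be large and positive, and let $g$ vanish elsewhere. Then $\zeta_a=\sum_{U_a}g$ is nonzero for $1\le a\le s$ and positive for the other $a$.

Place $1_{U_a}$ on the body of each marker $\mathcal M_{a+3}$. Place $g$ on all partners and all coordinates labelled $*$. Summing over a marker with its root fixed gives a positive multiple of $\zeta_a1_{U_a}$, evaluated at the root. Each label $1,\dots,s$ occurs exactly twice, so the product of these scalars is positive.

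In each block, the label $0$ now fixes $y_i$, and the two labels $s+3$ impose no condition. What remains is $1_{U_a}(h_i)$, or $g(h_i)$ for an edge. So the sum over $C_i(G_0)$ equals $\kappa\Gamma_j(M)$, where $\Gamma_j$ is the diagram underlying $C_i$ and $\kappa>0$ is independent of $i$.

We now realise this placement with a single function, by recognising coordinates from the low-weight words through them.

A nonzero block of a word in $A_j^\square$ has at least two nonzero entries. A word with only one nonzero block is constant on it. So every nonzero word of $A_j^\square$ is nonzero at two or more marker roots, and its extensions to $C_i$ have weight at least $6$.

Consequently, the only nonzero words of $C_i$ of weight below $6$ have weight $4$ and lie on two pairs in the body of one marker. Their number $n_4$ is independent of $i$. The number $\nu_e$ of them that are nonzero at $e$ equals $(2a+4)(p-1)$ in the body of $\mathcal M_{a+3}$, and equals $0$ outside the bodies.

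Let $g^{(\nu)}=1_{U_a}$ if $\nu=(2a+4)(p-1)$ with $0\le a\le s+3$, and let $g^{(\nu)}=g$ otherwise. Put $\rho=n^{-1/5}$. For $y\in\mathbb F_p^n$ of Hamming weight $|y|$, let $\nu(y)$ be a nearest integer to $|y|/(n\rho^4)$. Define
$$w(x,y)=\rho^{|y|}g^{(\nu(y))}(x)\qquad\text{on }G_0\times\mathbb F_p^n.$$

The weights $\prod_e\rho^{|y_e|}$ on $C_i(\mathbb F_p^n)$ have total mass
$$(1+n_4\rho^4+O(\rho^6))^n=(1+o(1))(1+n_4\rho^4)^n.$$
Under the corresponding probability measure, $|y_e|$ is binomial with $n$ trials and success probability $\nu_e\rho^4+O(\rho^6)$. As $n\rho^4\to\infty$, Chebyshev's inequality gives $\nu(y_e)=\nu_e$ for all $e$, with probability $1-o(1)$. The sum over $C_i(G_0)$ is bounded for every placement of the $g^{(\nu)}$. Therefore
$$T_{C_i}(w)=\kappa_n\big(\Gamma_j(M)+o(1)\big),$$
with $\kappa_n>0$ independent of $i$. Each diagram underlies equally many $C_i$, so $\sum_iT_{C_i}(w)<0$ for large $n$. ∎

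### 4.4. Completing the proof

The main components are the $C_i$. The guard of $C_i$ is $C_i'=C_i\circ C_i$, with the same root in both copies, chosen in an intact block of a marker. It has length $2t_0-2$. The regulariser is the additive quadruple $x_1-x_2+x_3-x_4=0$.

All these systems have integer equations independent of $p$. This holds for $A_j$, $A_j^\perp$ and the repetition codes and their duals, because their generator matrices can be taken in systematic form over $\mathbb Z$. It therefore holds for the doubles. In each graft, the root value can be eliminated using a block relation, whose coefficients are $\pm1$. The systems are translation-invariant and irredundant.

**Suppose $F$ has no zero.** Let $0\le f\le1$ have mean $\alpha=\frac12+\delta$, and assume first that $\alpha\in[\frac13,\frac23]$. Put $u=f-\alpha$ and $\Delta=\sum|\hat u|^4$. Expanding the product gives
$$R_{C_i}=1+a_i+b_i,\qquad a_i=\alpha^{-t_0}T_{C_i}(u),\qquad b_i=\sum_{\emptyset\ne B\subsetneq E}\alpha^{-|B|}T_B(u),$$
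and similarly for $C_i'$. By Cauchy–Schwarz,
$$T_{C_i}(u)^2\le\mathbb E(\mathcal D_{C_i}u)^2=T_{C_i'}(u)\le1.$$
Together with Lemmas 4 and 5, this verifies the hypotheses of Lemma 2. Proposition 6 gives $\sum a_i\ge0$. Each regulariser contributes $\log(1+\Delta/\alpha^4)\ge\Delta/2$.

Let $\Omega(\beta)$ be the sum of $\beta^{-|B|}T_B(u)$ over all odd-sized $B$ in all copies of main components and guards. Apply Lemmas 2 and 4 to $f$ and to $1-f$. For a computable $K$ independent of $N$, we obtain
$$\log R_\Psi(f)\ge\Omega(\alpha)+(N/2-K)\Delta,$$
$$\log R_\Psi(1-f)\ge-\Omega(1-\alpha)+(N/2-K)\Delta,$$
$$|\alpha^2\Omega(\alpha)-(1-\alpha)^2\Omega(1-\alpha)|\le K|\delta|\sqrt\Delta.$$
Choose $N$ with $N/2-K\ge2K^2$. Then
$$\alpha^2\log R_\Psi(f)+(1-\alpha)^2\log R_\Psi(1-f)\ge K^2\Delta-K|\delta|\sqrt\Delta\ge-\delta^2/4.$$

Adding free variables does not change $R$. Let $T$ and $t$ now refer to $\Psi^{(l)}$. Using $e^x\ge1+x$, we get
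$$T(f)^{2/t}+T(1-f)^{2/t}\ge\alpha^2+(1-\alpha)^2-\frac{\delta^2}{2t}\ge\frac12.$$
Convexity of $x^{t/2}$ gives $T(f)+T(1-f)\ge2^{1-t}$.

If $\alpha\notin[\frac13,\frac23]$, we may assume $\alpha>\frac23$. Lemma 5 gives $T(f)\ge c\,(2/3)^{4N+l}$, with $c>0$ computable and independent of $N$. This is at least $2^{1-t}$ once $c\,(4/3)^{4N}\ge2$. Part 1 follows.

**Suppose $F$ has a zero.** Fix $w$ with $|w|\le1/2$ and $\sum_iT_{C_i}(w)<0$. On $\mathbb F_p^n\times\mathbb F_p^n$ let $v_n(y,y')=\cos(2\pi\,y\cdot y'/p)$. Its Fourier coefficients have modulus at most $p^{-n}$. Expanding the cosines gives
$$T_{C_i}(v_n)=2^{-t_0}\sum_{\sigma\in\{\pm\}^{t_0}}p^{-n\operatorname{rank}\beta_\sigma},$$
where $\beta_\sigma$ is the form $\sum\sigma_ex_ex_e'$ on $C_i$. This form vanishes exactly when $\omega\sigma$ preserves $C_i$, that is, when $\omega\sigma$ is scalar modulo $p$. So $T_{C_i}(v_n)\to\kappa$, where $\kappa=2^{1-t_0}$ for odd $p$ and $\kappa=1$ for $p=2$.

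Let $u_n$ be $w\otimes v_n$ minus its mean. Then $|u_n|\le1$, $\sum|\hat u_n|^4\to0$ and $T_{C_i}(u_n)\to\kappa T_{C_i}(w)$. By Lemma 4, all proper nonempty subterms tend to zero. As $t_0$ is even,
$$T_\Psi(1\pm\varepsilon u_n)=1+\kappa\varepsilon^{t_0}\sum_iT_{C_i}(w)+O(\varepsilon^{2t_0-2})+o_{n\to\infty}(1),$$
with the $O$-term uniform in $n$. Take $\varepsilon$ small and then $n$ large. The function $f=(1+\varepsilon u_n)/2$ proves part 2. ∎

## 5. Theorem B for hypergraphs

Here we need single traces in place of products of traces.

A two-player game consists of finite question and answer sets, a rational distribution $\mu$ on pairs of questions, and a set of losing tuples $(x,y,a,b)$. We take the two players' question sets to be disjoint. By the Schmidt decomposition, a finite-dimensional quantum strategy can be described by a matrix $B\succeq0$ with $\|B\|_2=1$ and matrices $E_a^x\succeq0$ with $\sum_aE_a^x=I$. On questions $x,y$, it gives answers $a,b$ with probability $\operatorname{tr}(E_a^xBE_b^yB)$. All matrix norms here are Schatten norms.

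The theorem $\mathrm{MIP}^*=\mathrm{RE}$ [JNVWY] gives an algorithm converting a Turing machine into a game. The infimum of the losing probability over all such strategies is $0$ if the machine halts, and at least $1/2$ otherwise.

**Lemma 7.** *From a Turing machine one can compute words $w_1,\dots,w_J$ in letters $P_1,\dots,P_s$ and their transposes with the following properties. The total number of occurrences of $P_c$ and $P_c^{\mathsf T}$ in $w_j$ is positive and independent of $j$. If the machine does not halt, then $\sum_j\operatorname{tr}w_j\ge0$ for all real matrices. If it halts, the sum is negative for some real positive semidefinite matrices.*

*Proof.* We use the conic description of strategies (compare [LP, SV]). For positive semidefinite matrices $B$ and $B_a^x$, put $S_x=\sum_aB_a^x$ and
$$\Theta=\sum_x\|S_x-B\|_2^2+\sum_{(x,y,a,b)\text{ losing}}\mu(x,y)\operatorname{tr}(B_a^xB_b^y).$$
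For a strategy, taking $B_a^x=B^{1/2}E_a^xB^{1/2}$ makes $\Theta$ equal to its losing probability.

Conversely, suppose $\|B\|_2=1$ and $\Theta\le1$. We can write $B_a^x=S_x^{1/2}E_a^xS_x^{1/2}$ with $E_a^x\succeq0$ and $\sum_aE_a^x=I$. The inequality $\|S^{1/2}-B^{1/2}\|_4^2\le\|S-B\|_2$ for positive semidefinite matrices [B, Theorem X.1.3] and Hölder's inequality give
$$\|B_a^x-B^{1/2}E_a^xB^{1/2}\|_2\le3\Theta^{1/4}.$$
The two matrices on the left have norms at most $2$ and $1$. If there are $A$ answers, the strategy $(B,E)$ therefore loses with probability at most $\Theta+9A^2\Theta^{1/4}\le10A^2\Theta^{1/4}$.

By homogeneity, $(20A^2)^4\Theta-\|B\|_2^2$ is always nonnegative exactly when the machine does not halt. Replacing complex matrices by their real forms doubles all traces, so real matrices suffice. Substitute a product $MM^{\mathsf T}$ for each positive semidefinite variable and clear denominators. We obtain a sum of terms $\pm2\langle W,W'\rangle$, where $W,W'$ are words of length two.

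Replace each negative term by
$$\|W\|_2^2+\|W'\|_2^2+\|Z\|_2^2+2\langle Z,W+W'\rangle,$$
where $Z$ is a product of two new letters. This adds $\|Z+W+W'\|_2^2$, which is nonnegative and can be made zero. We now have an equivalent sum of traces of words of length four, in letters $M_c$ and their transposes.

Finally, introduce letters $E,E',U,P_1,P_2,\dots$ and substitute
$$M_c\longmapsto\Big(\prod_{i\ne c}EP_i\Big)EUE'P_cE.$$
This equalises the letter counts and preserves nonnegativity. For small $\varepsilon>0$, the matrices
$$E=\begin{pmatrix}I&0\\0&0\end{pmatrix},\quad E'=\begin{pmatrix}0&0\\0&I\end{pmatrix},\quad U=\begin{pmatrix}I&I\\I&I\end{pmatrix},\quad P_i=\begin{pmatrix}I&\varepsilon M_i^{\mathsf T}\\\varepsilon M_i&I\end{pmatrix}$$
are positive semidefinite, and the substituted word equals $\varepsilon M_c\oplus0$. So negative values are also preserved. ∎

### Necklaces

Let $X$ be a connected simple cubic bipartite graph. Let $X^*$ be the 3-uniform hypergraph whose vertices are the edges of $X$, and whose edges are the stars of $X$. By König's theorem $X$ is 3-edge-colourable, so $X^*$ is 3-partite. Every edge of $X$ lies on a two-coloured cycle. So $X$ has no bridge and, being cubic, no cut vertex.

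A *bead* is a connected bridgeless simple bipartite graph with all degrees $3$, except for two *terminals* of degree $2$ in opposite classes.

Beads of arbitrarily large girth exist. Take a connected cubic bipartite graph of large girth, delete an edge, and take the 2-edge-connected component of one of its ends. Every bridge created separates the two ends, so this component has total degree deficiency two. It has no vertex of degree at most one, so it has two terminals. Counting edges from each side modulo $3$ puts them in opposite classes.

By search, choose beads $Y_1,\dots,Y_s$ with ordered terminals and $\operatorname{girth}(Y_{c+1})>|V(Y_c)|$. Choose $m>\max_c|V(Y_c)|$, and replace every letter in Lemma 7 by its $m$-th power. The lemma remains true, since positive semidefinite matrices have positive semidefinite $m$-th roots.

For each $w_j$, arrange beads in a cycle, using $Y_c$ for $P_c$ and the reversed bead for $P_c^{\mathsf T}$. Join consecutive beads at their terminals by *link* edges. The resulting graphs $X_j$ are connected, cubic and bipartite, with a common even number $t_0$ of vertices.

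For symmetric $u$ on $\Omega^3$, summing over the variables inside a bead gives a matrix $P_c(u)$ indexed by its two link variables. Thus
$$T_{X_j^*}(u)=|\Omega|^{-3t_0/2}\operatorname{tr}w_j(P(u)).\tag{7}$$

The main components are the $X_j^*$. To form the guard, take two copies of $X_j$ minus a vertex, join the three corresponding pairs of degree-two vertices, and apply $*$ to the resulting connected cubic bipartite graph $X_j'$. The regulariser is two triples sharing a pair.

### If the machine does not halt

Let $0\le f\le1$ have mean $\alpha\ge\alpha_0$. Put $u=f-\alpha$ and
$$\Delta=\mathbb E_{x,y}\big(\mathbb E_zu(x,y,z)\big)^2.$$
The regulariser has $R=1+\Delta/\alpha^2$.

Expand $T_{X^*}(\alpha+u)$ over sets $B\subseteq V(X)$, for $X=X_j$ or $X_j'$. The terms with $|B|=1$ vanish. If $2\le|B|<|V(X)|$, then at least two vertices of $B$ have neighbours outside $B$, since there is no cut vertex. Average out the variables on edges leaving $B$. The factors at those two vertices then have $L^2$ norm at most $\sqrt\Delta$. Each remaining variable occurs in exactly two factors. Cauchy–Schwarz, applied one variable at a time, bounds the average by the product of the $L^2$ norms, and hence by $\Delta$.

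Cauchy–Schwarz also gives $T_{X_j^*}(u)^2\le T_{(X_j')^*}(u)\le1$. A 3-partite hypergraph on $v$ vertices is contained in the complete one with parts of size $v$. So its density in $f$ is at least $\alpha^{v^3}$, by three applications of Jensen's inequality.

Lemma 2 therefore applies, with $b,b'=O(\Delta)$. The top-degree terms of the main components have nonnegative sum by (7). Thus the whole hypergraph has $\log R\ge(N/2-O(1))\Delta$, which is nonnegative for all $N$ above a computable bound.

### If the machine halts

Choose matrices $P_c=\sum_{a=1}^Dv_{c,a}v_{c,a}^{\mathsf T}$, with $v_{c,a}\in\mathbb R^D$, such that $\sum_j\operatorname{tr}w_j(P)<0$. On triples from $\{0,\dots,s\}\times[D]$, define a symmetric function $u_0$ by
$$u_0\big((c,a),(c,a),(c,a)\big)=1,\qquad u_0\big((0,i),(c,a),(c,a)\big)=v_{c,a}(i)\qquad(c\ge1),$$
with all other values zero.

Give the links *class* $0$, and the edges inside copies of $Y_c$ class $c$. Suppose each edge variable is restricted to pairs whose first entry is its class. Since beads are connected, the unnormalised sum for $X_j^*$ then equals $\operatorname{tr}w_j(P)$.

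To impose this restriction, weight each edge set of $X_j$ with all degrees even by $\rho^{\text{size}}$. Such a set contains either all links or none. So the total weight $Z$ is independent of the order and orientation of the beads, and hence of $j$. The same holds for the probability $\pi_e$ of containing a link, or a specified edge of a bead.

As $\rho\to0$, $\pi_e$ has exact order $\rho^{g(e)}$, where $g(e)$ is the length of a shortest cycle through $e$. In class $c\ge1$, this length lies between $\operatorname{girth}(Y_c)$ and $|V(Y_c)|$. For links it is at least $m$. So we can fix $\rho,\eta>0$ such that values $\pi_e$ from different classes differ by more than $2\eta$.

Let $\Omega$ consist of the triples $(y,c,a)$, with $y\in\mathbb F_2^n$, for which $|y|/n$ is within $\eta$ of a value $\pi_e$ of class $c$. Each $y$ permits at most one $c$. Define $u$ on $\Omega^3$ as
$$\rho^{(|y|+|y'|+|y''|)/2}\ 1_{y+y'+y''=0}\ u_0\big((c,a),(c',a'),(c'',a'')\big).$$
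In the sum for $X_j^*$, the $y$-variables describe $n$ independent weighted even edge sets. By the law of large numbers, every edge receives its own class with probability $1-o(1)$. Thus
$$T_{X_j^*}(u)=|\Omega|^{-3t_0/2}Z^n\big(\operatorname{tr}w_j(P)+o(1)\big),$$
and the sum over $j$ is negative for large $n$.

Tensor $u$ with the function $\sigma\sigma'\sigma''$ on $\{\pm1\}^3$. This preserves each $T_{X_j^*}(u)$, as all degrees in $X_j^*$ are two. It also makes $\mathbb E_zu(x,y,z)=0$, so all proper nonempty subterms vanish. For the whole hypergraph,
$$T(1+\varepsilon u)=1+\varepsilon^{t_0}\sum_jT_{X_j^*}(u)+O(\varepsilon^{2t_0-2}).$$
So it is unstable.

For $k>3$, add $k-3$ new vertices to each edge. The density of the new hypergraph in $f$ equals that of the old one in the three-variable marginal of $f$, so the lower bound persists. Instability persists because $\sum_{i<j<l}u(x_i,x_j,x_l)$ has marginal $u$. ∎

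## 6. Proof of Proposition D

Take variables $x_\omega$ for $\omega\in\mathbb F_2^3\setminus\{0\}$, and the equations $\sum_{\omega:\omega_i=1}x_\omega=0$ for $i=1,2,3$. Every nonzero implied equation has four terms. So the system is translation-invariant and irredundant.

On $\mathbb F_2^8$, let
$$Q(y)=y_1y_2+y_3y_4+y_5y_6+y_7^2+y_7y_8+y_8^2,\qquad f=1+(-1)^Q=2\cdot1_{\{Q=0\}}.$$
Identify the dual group with $\mathbb F_2^8$ through the polar form of $Q$. Then $\hat f(0)=15/16$, and $\hat f(\xi)=-(-1)^{Q(\xi)}/16$ for $\xi\ne0$.

Split $T(f)=\sum_{\xi_1,\xi_2,\xi_3}\prod_\omega\hat f(\omega\cdot\xi)$ according to the dimension of the span of the $\xi_i$. In dimensions one and two, each nonzero frequency occurs an even number of times. In dimension three, the product is $-16^{-7}$, because a quadratic form sums to zero on a three-dimensional space. Therefore
$$T(f)-(\mathbb Ef)^7=\frac{255}{16^7}\big(7\cdot15^3+7\cdot254\cdot15-254\cdot252\big)=-\frac{255\cdot13713}{16^7}<0.$$
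So the set $\{Q=0\}$ violates the Sidorenko inequality. ∎
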